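\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\renewcommand{\a}{\alpha}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\vv}{\mathbf v}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Generalized derivative Schr\"odinger equation]{On the generalized derivative Schr\"odinger equation without the non-vanishing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the initial value problem for
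\[
\p_tu=i\p_x^2u+\mu|u|^\a\p_xu,\qquad 0<\a\le1,\quad \mu\in\C,\quad |\mu|=1.
\]
For $\a<1$, well-posedness was known only for data bounded below by a negative power of $\jx$. We prove local well-posedness for all data in $H^s\cap L^2(\jx^{2s}dx)$ when $1/\a<s<5/2+\a$, and show that neither bound on $s$ can be improved. In particular, for non-real $\mu$ the problem is well-posed in some weighted Sobolev space if and only if $\a>(\sqrt{41}-5)/4$. For real $\mu$ and $\a>2/3$ we also obtain well-posedness in unweighted Sobolev spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem (IVP)
\begin{equation}\label{ivp}
\begin{cases}
\p_tu=i\p_x^2u+\mu|u|^\a\p_xu,\qquad x\in\R,\ t\ge0,\quad 0<\a\le1,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
for a complex valued $u$, where $\mu\in\C$ and $|\mu|=1$.

For $\a=2$ and real $\mu$ the equation is a gauge transform of the integrable derivative Schr\"odinger equation, which is globally well-posed in $L^2$ \cite{HKNV}. Much of the interest in other powers comes from the work of Liu, Simpson and Sulem \cite{LSS} on solitary waves. For real $\mu$, Hayashi and Ozawa \cite{HO16} proved local well-posedness in $H^2$ when $\a\ge1$, and constructed weak $H^1$ solutions when $\a<2$. Pineau and Taylor \cite{PT1} obtained local well-posedness in $H^s$ for $1<\a<2$, $2-\a/2<s<2\a$, and global well-posedness in $H^1$ for $\sqrt3<\a<2$.

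When $\a<1$ there are two further difficulties. The linearized equation contains a potential of size $|u|^{\a-1}|\p_xu|$, which is unbounded near the zeros of $u$. Moreover, if $\mu$ is not real, Mizohata's condition \cite{Miz} asks that $|u|^\a$ be integrable; see \cite{KO} for its role for smooth nonlinearities. Linares, Ponce and Santos \cite{LPS1}, following an idea of Cazenave and Naumkin \cite{CN}, dealt with both by assuming
\begin{equation}\label{nonvan}
\inf_x\,\jx^m|u_0(x)|>0,\qquad m=[2/\a+1].
\end{equation}
They proved local well-posedness for small data in a weighted subspace of $H^{m+7/2}$ satisfying \eqref{nonvan}. In \cite{LPS2} they removed the smallness, at the cost of more regularity, and kept \eqref{nonvan}. This condition excludes every datum that has a zero and every Schwartz function. We know of no other well-posedness result for $\a<1$; compare the comments in \cite[Section 1.2]{PT2}.

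Our aim is to determine when \eqref{nonvan} can be dropped. Let
\[
Z^s=H^s(\R)\cap L^2(\jx^{2s}dx),\qquad \a_0=\frac{\sqrt{41}-5}{4}=0.3507\ldots
\]
The interval $(1/\a,5/2+\a)$ is nonempty exactly when $\a>\a_0$. The main result is the following.

\begin{theorem}\label{main}
Let $\a_0<\a\le1$ and $1/\a<s<5/2+\a$. For every $B>0$ there is $T=T(\a,s,B)>0$ such that, for each $u_0\in Z^s$ with $\|u_0\|_{Z^s}\le B$, the IVP \eqref{ivp} has a solution
\[
u\in C([0,T]:Z^s),
\]
which is unique in $L^\infty([0,T]:Z^s)$. The map $u_0\mapsto u$ is continuous from this ball into $C([0,T]:Z^s)$, and any two of these solutions satisfy
\begin{equation}\label{lip}
\sup_{[0,T]}\|u(t)-v(t)\|_2\le C(B)\|u(0)-v(0)\|_2 .
\end{equation}
\end{theorem}

\begin{remark}
(a) Theorem \ref{main} applies to all Schwartz data, in particular to the exponentially decaying solitary waves and their perturbations.

(b) Uniqueness and \eqref{lip} hold in $L^\infty([0,T]:Z^s)$ for \emph{every} $\a\in(0,1]$ and $s>1/\a$, see Proposition \ref{diff}. The solutions of \cite{LPS1,LPS2} lie in such a class.
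\end{remark}

Both restrictions on $s$ are necessary.

\begin{theorem}\label{sharp}
Let $0<\a\le1$.

{\rm(a)} If $s\ge5/2+\a$ and $u_0=c\,xe^{-x^2}$ with $c\neq0$, then \eqref{ivp} has no solution in $C([0,T]:H^s)$ for any $T>0$.

{\rm(b)} Let $0\le s<1/\a$, $\ell\ge0$, $\eta>0$ and $\im\mu\ne0$. There are $t_0\in(0,\eta)$, $\rho>\max(1/\a,\ell)$ and a solution $u\in C([0,t_0]:Z^\rho)$ with
\[
\|u(0)\|_{H^s}+\|\jx^\ell u(0)\|_2<\eta,\qquad \|u(t_0)\|_{H^s}>1/\eta .
\]

{\rm(c)} If instead $\mu$ is real, there are two solutions $u,v$ in that class, with data that small, such that $\|u(t_0)-v(t_0)\|_2>\eta^{-1}\|u(0)-v(0)\|_2$.
\end{theorem}

\begin{remark}
(a) If $\a\le\a_0$, every $s\ge0$ satisfies $s<1/\a$ or $s\ge5/2+\a$. Hence, \emph{for $\im\mu\neq0$, the IVP \eqref{ivp} is locally well-posed in at least one space $H^s\cap L^2(\jx^{2\ell}dx)$, $s,\ell\ge0$, if and only if $\a>\a_0$.} (For $s<1$ a flow is understood to extend the regular solutions.) So for $\a\le\a_0$ some additional hypothesis, such as \eqref{nonvan}, cannot be avoided.

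(b) We do not decide the endpoint $s=1/\a$ when $\a>\a_0$. For real $\mu$ and $s<1/\a$ we disprove \eqref{lip}, but not mere continuity of the flow.
\end{remark}

For real $\mu$ the weight can be removed in a smaller range, which we do not claim to be optimal.

\begin{theorem}\label{real}
Let $\mu=\pm1$, $2/3<\a\le1$ and $1/\a+1/2<s<2$. Then Theorem \ref{main} holds with $H^s(\R)$ in place of $Z^s$.
\end{theorem}

The proof of Theorem \ref{main} rests on two estimates. The first shows that $|u|^{\a-1}|\p_xu|$ is a perturbative potential for every $u\in Z^s$, $s>1/\a$. Its starting point, the local integrability of this function, is a Sobolev version of the higher order Glaeser inequalities of Ghisi and Gobbino \cite{GG}. The second is a bound in $Z^s$ for $s$ near $5/2+\a$. As in \cite{Kato,HO16,PT1,PT2}, we get it from regularity in time. By itself this device stops at $s=2+2\a$, which is too low if $\a<1/2$. The remaining gain comes from the fact that a high frequency wave crosses the zeros of $u$ quickly.

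Several other ideas are borrowed. Freezing the coefficient at $t=0$ to treat large data is used in \cite{LPS2}. The extra half derivative of $|u|^\a$ goes back to Bourdaud and Meyer \cite{BM}. Pineau and Taylor \cite{PT2} used it to find the optimal upper threshold for the semilinear Schr\"odinger equation, improving \cite{CDW}. They also predicted $s<\min(\a+5/2,2\a+1)$ as an attainable range for \eqref{ivp} with $\a\ge1$. Lemma \ref{Freg} and Theorem \ref{sharp}(a) are analogues of results in their paper. Theorem \ref{sharp}(b),(c) follows the small dispersion method of \cite{CCT}.

Section 2 collects the linear and nonlinear estimates. Theorems \ref{main}, \ref{sharp} and \ref{real} are proved in Sections 3, 4 and 5.

\subsection{Notation}
We write $\jx=(1+x^2)^{1/2}$, $S(t)=e^{it\p_x^2}$ and $\D f(t)=\int_0^tS(t-t')f(t')\,dt'$. The mixed norms on $\R\times[0,T]$ are denoted by $L^q_TL^p_x$ and $L^p_xL^q_T$, and always $T\le1$. A solution is a function in $L^\infty_TH^1$ that satisfies the Duhamel formula.

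The letters $K,M,N,R$ denote numbers in $\{1,2,4,\dots\}$. The Littlewood--Paley projection $P_N$ has symbol supported in $N/2\le|\xi|\le2N$, or in $|\xi|\le2$ if $N=1$. An \emph{$N$-cell} is an interval $[k/N,(k+1)/N]$, $k\in\mathbb Z$. A \emph{free wave} of frequency $N$ is a function $S(t)P_N\psi$ with $\|\psi\|_2\le1$. Given $N$, we split the line into the sets
\[
\Omega_R=\{R\le\max(1,|x|)<2R\}\quad(R<N),\qquad \Omega_N=\{\max(1,|x|)\ge N\}.
\]

\section{Preliminary estimates}

One has $\|u\|_{Z^s}\simeq\|(x^2-\p_x^2)^{s/2}u\|_2$ for $s\ge0$, see \cite{YZ}. Hence these spaces interpolate, and $\|\jx^{s-j}\p_x^ju\|_2\ls\|u\|_{Z^s}$ for $0\le j\le s$.

We treat \eqref{ivp} together with its regularizations
\begin{equation}\label{eq}
u_t=iu_{xx}+\mu F(u),\qquad F(u)=G(u)u_x,\qquad G(z)=(|z|^2+\varepsilon^2)^{\a/2}-\varepsilon^\a,
\end{equation}
where $0\le\varepsilon\le1$. Except in Lemma \ref{smooth}, no constant depends on $\varepsilon$. We have $0\le G(z)\le|z|^\a$ and $|\nabla^jG(z)|\ls|z|^{\a-j}$ for $j=1,2$. Therefore, if $D=\max(|d_1|,|d_2|)$,
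\begin{equation}\label{G}
\begin{gathered}
|G(z+d_1)-G(z)|\ls|d_1|(|z|+|d_1|)^{\a-1},\\
|G(z+d_1)+G(z+d_2)-2G(z)|\ls \frac{D^2}{(|z|+D)^{2-\a}}+\frac{|d_1+d_2|}{(|z|+D)^{1-\a}}.
\end{gathered}
\end{equation}
Let $V[u]=|u|^{\a-1}|u_x|$, with $V[u]=0$ where $u=0$. Then, almost everywhere,
\[
|\p_xG(u)|\ls V[u],\qquad |G(u)-G(v)||v_x|\ls V[v]|u-v|.
\]

We use the Strichartz estimates, homogeneous and inhomogeneous, for the spaces $L^q_TL^p_x$ with $2/q+1/p=1/2$, $2\le p\le\infty$. We also use the smoothing and maximal function estimates (see \cite{KPV91,KPV93})
\begin{equation}\label{kpv}
\begin{gathered}
\||\p_x|^{1/2}S(t)\psi\|_{L^\infty_xL^2_t}\ls\|\psi\|_2,\qquad
\|S(t)\psi\|_{L^4_xL^\infty_t}\ls\||\p_x|^{1/4}\psi\|_2,\\
\|\p_x\D f\|_{L^\infty_xL^2_T}\ls\|f\|_{L^1_xL^2_T}.
\end{gathered}
\end{equation}
Free waves of frequency $N$ are thus bounded in the norm
\[
\|\phi\|_{X_N}=\|\phi\|_{L^\infty_TL^2_x}+\|\phi\|_{L^4_TL^\infty_x}+N^{1/2}\|\phi\|_{L^\infty_xL^2_T}.
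\]

\begin{lemma}\label{lin}
{\rm(a)} $\|P_N\D f\|_{X_N}\ls N^{-1/2}\|f\|_{L^1_xL^2_T}$.

{\rm(b)} Let $\delta>0$ and let $\nu$ be a finite measure on $[0,T]$. Suppose that $|\int_J\int f\bar\phi|\le|J|^\delta\nu(J)^{1/2}$ for all intervals $J$ and all free waves $\phi$ of frequency $N$. Then
\[
\|P_N\D f\|_{X_N}+N^{-1/4}\|P_N\D f\|_{L^4_xL^\infty_T}\ls_\delta T^\delta\nu([0,T])^{1/2}.
\]

{\rm(c)} Let $\phi$ be a free wave of frequency $N\ge2$ and $I$ a $K$-cell, $K\le N$. If $J$ runs over the $KN$-cells of the time axis, then
\[
\sum_J\sup_{x\in I}\int_J|\phi(x,t)|^2dt\ls N^{-1}.
\]
\end{lemma}

\begin{proof}
For (a) and (b) we use the decomposition of Christ and Kiselev \cite{CK}, as in \cite{MR}. Bisect $[0,T)$ repeatedly. In each generation let $J$ run over the left halves, and let $J^+$ be the corresponding right half. Then
\[
P_N\D f(t)=\sum_J1_{J^+}(t)S(t)\psi_J,\qquad \psi_J=P_N\int_JS(-t')f\,dt'.
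\]
In (b), the $k$-th generation contributes at most $C(\sum\|\psi_J\|_2^2)^{1/2}\ls(2^{-k}T)^\delta\nu([0,T])^{1/2}$ to each norm. This is summable in $k$.

For $N=1$, (a) follows from Strichartz's estimate, as $L^1_xL^2_T\subset L^{4/3}_TL^1_x$. For $N\ge2$, the first and third terms of the $X_N$ norm are controlled by \eqref{kpv} and duality. For the second, bisect so that $t\mapsto\|f1_{[0,t]}\|^2_{L^1_xL^2_t}$ has equal increments. By Minkowski's inequality, $\|\psi_J\|_2\ls N^{-1/2}2^{-k/2}\|f\|_{L^1_xL^2_T}$ in generation $k$. The sum in $L^4_TL^\infty_x$ over that generation costs only $2^{k/4}$.

In (c) we may assume that the frequencies are positive. Fix $x_0\in I$. For $x\in I$, $\phi(x,\cdot)$ is obtained from $\phi(x_0,\cdot)$ by the time multiplier $m(\tau)=e^{i(x-x_0)|\tau|^{1/2}}\chi(\tau/N^2)$, with $\chi\in C_c^\infty(\R\setminus0)$. Since $|m|\ls1$ and $|m'|\ls|J|$, this multiplier is bounded on $L^2(\langle(t-t_J)/|J|\rangle^{\pm2}dt)$, where $t_J\in J$. Hence
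\[
\sup_{x\in I}\int_J|\phi(x,t)|^2dt\ls\int\langle(t-t_J)/|J|\rangle^{-2}|\phi(x_0,t)|^2dt .
\]
Now sum over $J$ and apply \eqref{kpv}.
\end{proof}

The next lemma replaces the non-vanishing condition. Fix an integer $k\ge0$. For $u\in W^{1,1}(I)$ let $E_I=\inf\|u'-p\|_{L^1(I)}$, the infimum being taken over polynomials $p$ of degree at most $k$.

\begin{lemma}\label{sublevel}
For every compact interval $I$ and $a>0$,
\[
\int_{I\cap\{|u|\le a\}}|u'|\ls_ka+E_I,\qquad
\int_IV[u]\ls_k\|u'\|_{L^1(I)}^\a+\sum_{I'}E_{I'}^\a,
\]
where $I'$ runs over the dyadic subintervals of $I$.
\end{lemma}

\begin{proof}
Let $P$ be a primitive of a minimizing $p$ that agrees with $u$ at one point. Then $|u-P|\le E_I$, so the first integral is at most $E_I+\int_{|P|\le a+E_I}|P'|$. As $\re P$ and $\im P$ have at most $k+1$ intervals of monotonicity, the first bound follows.

Put $o=\|u'\|_{L^1(I)}$. The set $\{|u|>o\}$ contributes at most $o^\a$ to $\int_IV[u]$. For $a=2^{-j}o$, $j\ge0$, let $n(a)=\#\{I':E_{I'}>a\}$. The maximal $I'$ with $E_{I'}\le a$ form a finite partition of $I$ with at most $1+2n(a)$ members. By the first bound, the set $\{a/2<|u|\le a\}$ contributes $O(a^\a(1+n(a)))$. Summing over $a$ gives the second bound.
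\end{proof}

Let $u\in H^s$, $s\ge1$, and take $k\ge s$. Define step functions as follows: $o_N$ is the mean of $|u'|$ on each $N$-cell, and $e_K=E_I$ on each $K$-cell $I$. We have $E_I\le\|u'\|_{L^1(I)}$ and $E_I\ls|I|^{k+1}\|u^{(k+2)}\|_{L^1(I)}$. Apply these to $P_{>K}u$ and $P_{\le K}u$ respectively, and use Lemma \ref{sublevel}. For every $N$-cell $I$ we get
\begin{equation}\label{cell}
\int_IV[u]\ls\int_I\Big(N^{1-\a}o_N^\a+\sum_{K\ge N}Ke_K^\a\Big),\qquad \|e_K\|_2\ls K^{-s}\|u\|_{H^s}.
\end{equation}
If $\phi$ has spatial frequencies in $[-2N,2N]$, let $\phi^*$ be the maximum of $|\phi|$ on each $N$-cell. Then $\phi^*\ls(N\langle N\cdot\rangle^{-2})*|\phi|$. Consequently $\|\phi^*\|_{X_N}\ls\|\phi\|_{X_N}$ and
\begin{equation}\label{locL2}
\|\phi^*\|_{L^2(\Omega_R\times[0,T])}\ls(R/N)^{1/2}\|\phi\|_{X_N},\qquad R\le N.
\end{equation}

\begin{lemma}\label{form}
Let $s>1/\a$. There is $\kappa\in(0,1/4]$ such that, for $\phi$ as above and every interval $J\subset[0,T]$,
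\[
\int_J\int V[u]|\phi|^2\ls|J|^{\a/4}N^{-2\kappa}\|u\|^\a_{L^\infty_TZ^s}\|\phi\|_{X_N}^2 .
\]
\end{lemma}

\begin{proof}
Normalize both norms to be $1$. By H\"older's inequality and \eqref{locL2}, any $f\ge0$ satisfies
\[
\int_J\int_{\Omega_R}f^\a(\phi^*)^2\ls|J|^{\a/4}(R/N)^{1-\a/2}\|f\|^\a_{L^\infty_TL^2(\Omega_R)}.
\]
Since $\|o_N\|_{L^2(\Omega_R)}\ls R^{1-s}$, \eqref{cell} bounds the integral by $|J|^{\a/4}$ times
\[
\sum_{R\le N}(R/N)^{\a/2}R^{1-\a s}+\sum_{K\ge N}K^{1-\a s}\ls N^{-2\kappa}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Freg}
If $0<\theta<1/2+\a$, then
\[
\|P_NF(u)\|_2\ls N^{-\theta}\|u\|_{W^{1,\infty}}^\a\|u\|_{H^{\max(2,1+\theta)}}.
\]
\end{lemma}

\begin{proof}
We may assume $\theta\ge\a$. It suffices to bound the second difference of $F(u)$ with step $y\in(0,1]$ in $L^2$ by $y^\theta$ times the same norms. With $u_\pm=u(\cdot\pm y)$, this difference is
\[
[G(u_+)+G(u_-)-2G(u)]u'+G(u)(u_++u_--2u)'+\sum_\pm(G(u_\pm)-G(u))(u_\pm-u)'.
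\]
The last two terms clearly obey the bound. Let $D=\max|u_\pm-u|\le y\|u'\|_\infty$ and $q=\sum_\pm|u_\pm-u\mp yu'|$, so that $\|q\|_2\le y^2\|u''\|_2$. Where $q>y|u'|$, we bound the bracket by $CD^\a$. Elsewhere $D\simeq y|u'|$, and we use the second line of \eqref{G}. The first term is then at most a constant times
\[
D^\a q/y+y^\theta|u|^{\a-\theta}|u'|^{1+\theta}.
\]
Only the last expression remains to be estimated. Let $\beta=2(\theta-\a)\in[0,1)$, and let $f$ be $\re u$ or $\im u$. Integration by parts, first with $(|f|+\delta)^{-\beta}$ in place of $|f|^{-\beta}$, gives
\[
\int|f|^{-\beta}|f'|^{2+2\theta}\ls\int|f|^{1-\beta}|f'|^{2\theta}|f''|\ls\|f\|_{W^{1,\infty}}^{2\a}\|f\|_{H^2}^2 .\qedhere
\]
\end{proof}

Finally we recall the gauged energy method, see \cite{HO94}. Suppose that $v_t=(\varepsilon'+ia)v_{xx}+\mu bv_x+f$, with $\varepsilon'\ge0$, $a>0$ and $b$ real. If $a\psi_x=b\im\mu$, integration by parts gives
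\begin{equation}\label{energy}
\frac d{dt}\int e^\psi|v|^2\le\int\big((e^\psi)_t-\re\mu\,(be^\psi)_x+\varepsilon'(e^\psi)_{xx}\big)|v|^2+2\int e^\psi|v||f|.
\end{equation}

\begin{lemma}\label{smooth}
Let $\varepsilon>0$ and $u_0\in H^\infty$. Then \eqref{eq} has a solution $u\in C^\infty([0,T^*):H^\infty)$ with $u(0)=u_0$, and $\|u(t)\|_{H^2}$ is unbounded if $T^*<\infty$. If $u_0\in\mathcal S$, then $u\in C^\infty([0,T^*):\mathcal S)$.
\end{lemma}

\begin{proof}
Add $\varepsilon'u_{xx}$ to the equation, $0<\varepsilon'\le1$, and solve by contraction. Apply \eqref{energy} to $\p_x^ku$, $k\ge2$, with $\psi=\im\mu\int_{-\infty}^xG(u)$. The function $G$ is smooth and vanishes to second order at $0$. Hence $\psi,\psi_t,\psi_x,\psi_{xx}$ are bounded in terms of $\|u\|_{H^2}$. By Moser's inequality,
\[
\|\p_x^kF(u)-G(u)\p_x^{k+1}u\|_2\le C(\|u\|_{H^2})\|u\|_{H^k}.
\]
So $Q_k=\|u\|_2^2+\int e^\psi|\p_x^ku|^2$ satisfies $Q_k'\le C(\varepsilon,k,\|u\|_{H^2})Q_k$, uniformly in $\varepsilon'$. Similarly $\frac d{dt}\|\jx^ku\|_2^2\le C\|u\|_{Z^k}^2$, because $|F(u)|\le C|u|$. The lemma follows by letting $\varepsilon'\to0$.
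\end{proof}

\section{Proof of the Main Result}

\subsection{Differences of solutions}
In this subsection $\a\in(0,1]$ and $s>1/\a$ are arbitrary, and $u$ solves \eqref{eq} with $\|u\|_{L^\infty_TZ^s}\le B$.

\begin{lemma}\label{freeze}
Let $\eta>0$. If $T\le T_0(B,\eta)$, there is a real $b_0\in C_c^\infty(\R)$, with support and $C^2$ norm bounded in terms of $B$ and $\eta$, such that
\[
\beta:=\mu(G(u)-b_0)\quad\text{satisfies}\quad\|\beta\|_{L^1_xL^\infty_T}\le\eta .
\]
\end{lemma}

\begin{proof}
Let $v=\chi(x/R)u$, where $\chi\in C_c^\infty(\R\setminus0)$ equals $1$ for $1\le|x|\le2$. Then $\|v\|_2\ls R^{-s}$ and $\|v_x\|_2\ls R^{1-s}$. Up to a term of size $R^{-s}$ in $L^2$, $v_t-iv_{xx}$ equals $\mu\chi(x/R)F(u)$. The norm of the latter in $L^{2/(1+\a)}$ is $O(R^{-\a s}R^{1-s})=O(R^{-s})$. By Strichartz's estimate, Lemma \ref{lin}(b) applies with $\delta=1/4$ and $d\nu=CR^{-2s}dt$. Thus on any time interval $J$,
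\[
\|P_Kv\|_{L^4_xL^\infty_J}\ls K^{1/4}R^{-s}\big(\min(1,R/K)+|J|^{3/4}\big).
\]
For $K\le R$ take $J=[0,T]$. For $K>R$ divide $[0,T]$ into $K/R$ equal intervals and sum fourth powers, which gives $R^{1/4-s}(R/K)^{1/4}$. Hence $\|v\|_{L^4_xL^\infty_T}\ls R^{1/4-s}$, and by H\"older's inequality
\[
\int_{R\le|x|\le2R}\sup_t|u|^\a\,dx\ls R^{1-\a s}.
\]
So the region $|x|>L$ contributes at most $\eta/2$ to $\|G(u)\|_{L^1_xL^\infty_T}$, for some $L=L(B,\eta)$. As $u$ is bounded in $H^1$ and $u_t$ in $H^{-1}$, $G(u)$ is uniformly H\"older continuous in $(x,t)$. We take for $b_0$ a mollification of $G(u(0))$, multiplied by a cutoff that equals $1$ on $[-L,L]$.
\end{proof}

Put $g(x)=\exp\big(\frac\mu{2i}\int_0^xb_0\big)$. The functions $g^{\pm1}$ are bounded in $W^{2,\infty}$ in terms of $B$ and $\eta$. If $w_t=iw_{xx}+\mu G(u)w_x+f$, then $y=gw$ satisfies
\begin{equation}\label{gauge}
y_t=iy_{xx}+\beta y_x+gf+O(1_{\supp b_0}|y|).
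\end{equation}
We shall also use the identity
\begin{equation}\label{split}
P_N(\beta y_x)=P_N(\beta\p_xP_{\le N}y)+\p_xP_N(\beta P_{>N}y)-P_N(\beta_xP_{>N}y).
\end{equation}

\begin{proposition}\label{diff}
Let $\tilde u_t=i\tilde u_{xx}+\mu F(\tilde u)-\mu\E$, with $\|\tilde u\|_{L^\infty_TZ^s}\le3B$ and $\E\in L^\infty_TL^2_x$. Let $z=g(u-\tilde u)$. If $T\le T_1(B,\eta)$, then
\begin{equation}\label{freq}
\begin{split}
\|P_Nz\|_{X_N}\le C\|P_Nz(0)\|_2&+C\eta\sum_M\min\Big(\frac MN,\frac NM\Big)^\kappa\|P_Mz\|_{X_M}\\
&+\|P_N\D(g\E)\|_{X_N},
\end{split}
\end{equation}
with $C$ independent of $B$ and $\eta$. The same holds, with the same $g$, on subintervals of $[0,T]$. Moreover, for any $T\le1$, \eqref{lip} holds for all solutions of \eqref{eq} of norm at most $B$ in $L^\infty_TZ^s$.
\end{proposition}

\begin{proof}
Let $W=V[u]+V[\tilde u]+1_{\supp b_0}$. By \eqref{gauge},
\[
z_t=iz_{xx}+\beta z_x+f+\mu g\E,\qquad |f|\ls W|z|,\qquad|\beta_x|\ls W.
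\]
The bound of Lemma \ref{form} holds for $W$, with a constant $C(B,\eta)$. Indeed, $\int_J\int_{\supp b_0}|\phi|^2\ls\min(|J|,N^{-1})\|\phi\|^2_{X_N}$.

Apply \eqref{split} to $z$. By Lemma \ref{lin}(a), its first two terms contribute at most $C\eta\sum_M\min(M/N,N/M)^{1/2}\|P_Mz\|_{X_M}$. Both $\beta_xP_{>N}z$ and $f$ are $O(W\tilde z)$, where $\tilde z=\sum_M|P_Mz|$. For a free wave $\phi$ of frequency $N$,
\[
\int_J\int W\tilde z|\phi|\ls|J|^{\a/8}N^{-\kappa}\Big(\int_J\int W\tilde z^2\Big)^{1/2}.
\]
Also $\|W^{1/2}\tilde z\|_{L^2_{x,t}}\ls\sum_MM^{-\kappa}\|P_Mz\|_{X_M}$. By Lemma \ref{lin}(b), these terms contribute at most $C(B,\eta)T^{\a/8}\sum_M(MN)^{-\kappa}\|P_Mz\|_{X_M}$. This proves \eqref{freq}.

The sequence $\|P_Nz\|_{X_N}$ is in $\ell^2$, by Bernstein's inequality and $s>1$. If $\E=0$ and $\eta$ is small, Schur's test gives $\|z\|_{L^\infty_TL^2_x}\ls\|z(0)\|_2$. Splitting $[0,T]$ into short intervals, we obtain \eqref{lip}.
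\end{proof}

\subsection{The estimate at high regularity}
Fix exponents with
\begin{equation}\label{exps}
1<\a s_0\le7/6,\qquad \max(s_0,5/2+\a/2)<s_1<5/2+\a,
\end{equation}
and put $\sigma=s_1-2$. Note that \eqref{exps} forces $\a>\a_0>1/3$.

\begin{proposition}\label{tame}
If $u\in C^\infty([0,T]:\mathcal S)$ solves \eqref{eq} and $\|u\|_{L^\infty_TZ^{s_0}}\le B$, then
\[
\|u\|_{L^\infty_TZ^{s_1}}\le C(B)\big(1+\|u(0)\|_{Z^{s_1}}\big).
\]
\end{proposition}

In this subsection the constants in $\ls$ may depend on $B$ and $\eta$, but not on $T$. Set
\[
H=1+\|u\|_{L^\infty_TZ^{s_1}},\qquad\Lambda_\rho=H^{(\rho-s_0)_+/(s_1-s_0)},
\]
so that $\|u(t)\|_{Z^\rho}\ls\Lambda_\rho$ for $0\le\rho\le s_1$. Choose $\delta>0$ with $5/2+\a/2+2\delta<s_1$. Since $s_0>1$, there is $\vartheta<1$ with $\Lambda_{3/2+\delta}^\a\Lambda_{5/2+\delta}\le H^\vartheta$.

Lemma \ref{Freg} gives $\|F(u)\|_{H^\sigma}\ls H^\vartheta$. We also have $\|F(u)\|_{H^{s_0-2}}\ls1$: this is trivial if $s_0\le2$, and follows from the same lemma otherwise. By the equation and interpolation, for $\rho\le s_1$ and $\rho-2\le k\le\rho$,
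\begin{equation}\label{time}
\|u_t\|_{H^{\rho-2}}\ls\Lambda_\rho,\qquad\|u(t)-u(t')\|_{H^k}\ls|t-t'|^{(\rho-k)/2}\Lambda_\rho .
\end{equation}

The core of the proof is the next lemma. Given $N\ge2$, let $h=N^{-2}$, and for $t\in[h,T]$ put
\[
d(t)=u(t)-u(t-h),\qquad\E=F(u+d)+F(u-d)-2F(u).
\]

\begin{lemma}\label{error}
There is $\delta_0>0$ such that, for every free wave $\phi$ of frequency $N$ and every interval $J_0\subset[h,T]$,
\[
\int_{J_0}\int|\E||\phi|\ls|J_0|^{1/2+\a/4}N^{-s_1-\delta_0}H .
\]
\end{lemma}

\begin{proof}
By \eqref{G}, $|\E|\ls\E_1+\E_2$, where
\[
\E_1=|d|^\a|d_x|,\qquad\E_2=|d|^2(|u|+|d|)^{\a-2}|u_x|.
\]
We shall split the integral into $O(\log^3N)$ pieces, each bounded by
\begin{equation}\label{goal}
|J_0|^{1/2+\a/4}H\,K^{1-\a s_0-s_1}(K/N)^\gamma
\end{equation}
for some $K\le N$ and a fixed $\gamma>s_1$. This suffices because $\a s_0>1$.

Fix $R\le N$ and work in $\Omega_R$. Put $\vv=(u_{xx},Ru_x,R^2u)$. Then
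\begin{equation}\label{v}
|u_t|\ls|\vv|,\qquad\|\vv\|_{L^2(\Omega_R)}\ls R^{2-\rho}\Lambda_\rho\quad(2\le\rho\le s_1).
\end{equation}

\emph{Step 1: the term $\E_1$.} Let $\rho'=\min(3,s_1)$, and define $\rho$ by $\a\rho+\rho'=\a s_0+s_1$. By \eqref{exps}, $\rho,\rho'\in[s_0,s_1]$, and so $\Lambda_\rho^\a\Lambda_{\rho'}=H$. By \eqref{time} and \eqref{v},
\[
\|d\|_{L^2(\Omega_R)}\ls R^{-\rho}(R/N)^{\min(\rho,2)}\Lambda_\rho,\qquad\|d_x\|_2\ls N^{1-\rho'}\Lambda_{\rho'}.
\]
We use H\"older's inequality with $\|\phi\|_{2/(1-\a)}\le\|\phi\|_2^{1-\a}\|\phi\|_\infty^\a$, and then \eqref{locL2}. This yields \eqref{goal} with $K=R$ and
\[
\gamma=\min(\a s_0+s_1,\,2\a+\rho')-\frac{1+\a}2 .
\]
Here $\gamma>s_1$, since $\a s_0>1$, $\a>1/3$ and $s_1<5/2+\a$.

\emph{Step 2: a stopping time decomposition.} For a $K$-cell $I\subset\overline{\Omega}_R$, $R\le K\le N$, let $q_I(t)=\max_I|\vv(t)|$ and
\[
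\omega_I(t)=\osc_I\vv(t)+\sum_{\tau\in\{h,\,1/(KN)\}}\frac1\tau\int_{|t'-t|\le\tau}\max_I|\vv(t')-\vv(t)|\,dt',
\]
where $t'\in[0,T]$. By \eqref{v}, for both values of $\tau$,
\begin{equation}\label{move}
\max_I|u(t')-u(t)|\ls\tau(q_I(t)+\omega_I(t))\qquad\text{if }|t'-t|\le\tau .
\end{equation}
We claim that, if $\rho\in(5/2,3]$ and $\rho\le s_1$,
\begin{equation}\label{omega}
\sum_{|I|=1/K}\omega_I(t)^2\ls K^{5-2\rho}\Lambda_\rho^2 .
\end{equation}
For the oscillation of $u_{xx}$ this is Morrey's inequality in $H^{\rho-2}$. The oscillations of the other two components contribute $O(K^{-1}R^2\|\vv\|^2_{L^2(\Omega_R)})$, which is acceptable by \eqref{v}. Next,
\[
\max_I|\vv(t')-\vv(t)|\le K^{1/2}\|\vv(t')-\vv(t)\|_{L^2(I)}+\osc_I\vv(t)+\osc_I\vv(t').
\]
For $|t'-t|\le K^{-2}$, \eqref{time} and \eqref{v} give $\|\vv(t')-\vv(t)\|_{L^2(\Omega_R)}\ls K^{2-\rho}\Lambda_\rho$. This proves \eqref{omega}.

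Call $I$ \emph{flat} at time $t$ if $\omega_I(t)<q_I(t)/100$. Let $\mathcal F_K(t)$ be the family of maximal flat cells that have length $1/K$. Add to $\mathcal F_N(t)$ the \emph{remaining} $N$-cells, those not contained in any flat cell. The families $\mathcal F_K(t)$, $R\le K\le N$, partition $\Omega_R$. Define $D_I=C_1hq_I$ on flat cells, and
\[
D_I=\max_I|d|+N^{-1}\|u_{xx}\|_{L^1(I)}+h\max_I|u|
\]
on the remaining cells. By \eqref{move}, if $C_1=C_1(B)$ is large, then $|d|\le D_I$ and $|u|\le N^2D_I$ on $I$ in both cases.

Let $r=(s_1+\a s_0)/(1+\a)$. Then $\Lambda_r^{1+\a}=H$, and $2<r<3$ by \eqref{exps}. We claim that
\begin{equation}\label{Dsum}
\sum_{I\in\mathcal F_K(t)}D_I^2\ls h^2K^{5-2r}\Lambda_r^2 .
\end{equation}
First replace $r$ by any $\rho$ allowed in \eqref{omega}. A flat $I\in\mathcal F_K(t)$ with $K>R$ has a parent $\hat I$ that is not flat, so $q_I\le100\,\omega_{\hat I}$. On a remaining cell, $D_I\ls h\omega_I$. For flat $R$-cells we use
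\begin{equation}\label{flatL2}
q_I^2\ls|I|^{-1}\|\vv\|_{L^2(I)}^2\qquad(I\text{ flat})
\end{equation}
and \eqref{v}. So the bound holds for these $\rho$, which settles the case $r>5/2$.

The bound also holds with $2$ in place of $r$. This follows from \eqref{flatL2} on flat cells. On the remaining ones it follows from $\max_I|f|^2\ls N\|f\|^2_{L^2(I)}+N^{-1}\|f_x\|^2_{L^2(I)}$ and \eqref{time}. If $r\le5/2$, then $s_0<2$ by \eqref{exps}. Thus $\log\Lambda_\rho$ is affine on $[2,s_1]$, and \eqref{Dsum} is a geometric mean of the two bounds.

\emph{Step 3: sublevel sets.} For $I\in\mathcal F_K(t)$ we have:
\begin{itemize}
\item[(i)] $\int_{I\cap\{|u|\le a\}}|u_x|\ls a$ for all $a\ge D_I$;
\item[(ii)] if $I$ is flat and $\lambda>0$, the set $\{x\in I:|u|\le\lambda K^{-2}q_I\}$ is contained in two intervals of length $O(\lambda^{1/2}/K)$.
\end{itemize}
On a remaining cell, (i) follows from Lemma \ref{sublevel} with $k=0$. On a flat cell, some component of $\vv$ stays within $q_I/100$ of a constant $c$ with $|c|\ge q_I/\sqrt3$. Let $u_\pm=\re(e^{\pm i\pi/4}\bar cu)/|c|$, so that $|u_\pm|\le|u|$ and $|u_x|\le|u_+'|+|u_-'|$.

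If the component is $u_{xx}$, then $u_\pm''\ge q_I/4$. If it is $Ru_x$, then $u_\pm'\ge q_I/(4R)$. In both cases $u_\pm$ have at most two intervals of monotonicity, and (i) and (ii) follow. If the component is $R^2u$, then $|u|\ge q_I/(2R^2)$ on $I$ and $\int_I|u_x|\le q_I/R^2$. This again gives (i) and (ii).

For $0\le j\le2\log_2N$ let
\[
\phi_{I,j}(t)=\sup\{|\phi(x,t)|:x\in I,\ |u(x,t)|\le2^jD_I(t)\},
\]
with $\sup\emptyset=0$. The function $D\mapsto D^2(|u|+D)^{\a-2}$ is increasing. Decomposing according to the size of $|u|$ and using (i), we find
\begin{equation}\label{levels}
\int_I\E_2|\phi|\ls\sum_j2^{-j(1-\a)}D_I^{1+\a}\phi_{I,j}.
\end{equation}

\emph{Step 4: the wave crosses the zeros quickly.} We claim that
\begin{equation}\label{cross}
\int_h^T\sum_{I\in\mathcal F_K(t)}\phi_{I,j}(t)^2\,dt\ls2^{j/2}(K/N)^{1/2}R .
\end{equation}
For $K=N$ this follows from \eqref{locL2}. Let $K<N$. Fix a $K$-cell $I$ and a $KN$-cell $J$ of the time axis. Let $J'$ be the set of $t\in J\cap[h,T]$ with $I\in\mathcal F_K(t)$. If $J'\ne\emptyset$, choose $t_0\in J'$ with $q_I(t)\le2q_I(t_0)$ for all $t\in J'$.

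Suppose that $t\in J'$, $x\in I$ and $|u(x,t)|\le2^jD_I(t)$. Then \eqref{move} gives
\[
|u(x,t_0)|\ls\lambda K^{-2}q_I(t_0),\qquad\lambda=2^jK/N .
\]
By (ii) at time $t_0$, all such $x$ lie in $O(\lambda^{1/2}N/K)$ $N$-cells, which do not depend on $t\in J'$. On an $N$-cell, $\max|\phi|^2\ls N\int(|\phi|^2+h|\phi_x|^2)$. Therefore
\[
\int_{J'}\phi_{I,j}^2\,dt\ls\lambda^{1/2}\frac NK\,\sup_{x\in I}\int_J(|\phi|^2+h|\phi_x|^2)\,dt .
\]
Sum over $J$ using Lemma \ref{lin}(c), and then over the $O(RK)$ cells $I$. This gives \eqref{cross}.

\emph{Step 5: conclusion.} Use $\phi_{I,j}\le\phi_{I,j}^{1-\a}\|\phi\|_\infty^\a$ and H\"older's inequality in $I$ and in $t$. By \eqref{Dsum} and \eqref{cross},
\[
\begin{split}
\int_{J_0}\sum_{I\in\mathcal F_K(t)}D_I^{1+\a}\phi_{I,j}\,dt
\ls{}&|J_0|^{1/2+\a/4}H\,h^{1+\a}K^{(5/2-r)(1+\a)}\\
&\times\big(2^{j/2}(K/N)^{1/2}R\big)^{(1-\a)/2}.
\end{split}
\]
Multiply by $2^{-j(1-\a)}$, as in \eqref{levels}, and use $R\le K$. The result is \eqref{goal} with $\gamma=2+2\a+(1-\a)/4$. Finally, $\gamma-(5/2+\a)=(3\a-1)/4>0$.
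\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
It is enough to consider $T$ small in terms of $B$, and then to iterate. Let $g$ be as in Section 3.1 with $s=s_0$; the number $\eta$ is fixed below. Put $y=gu_t$ and $f=y_t-iy_{xx}$.

We first estimate $f$. By \eqref{gauge}, $f=\beta y_x+O(W|y|)$ with $W=V[u]+1_{\supp b_0}$. By \eqref{cell} with $s=\max(s_0,3/2+\delta)$, we have $\int_IW\ls N^{-\a}\Lambda_{3/2+\delta}^\a$ on every $N$-cell. So if $|f_1|\ls W|\tilde y|$ and $p\in\{2,\infty\}$, then
\[
\|P_Nf_1\|_p\ls N^{1-\a}\Lambda_{3/2+\delta}^\a\|\tilde y\|_{H^{1/2+\delta}}.
\]
We apply this with $\tilde y=y$ and $\tilde y=P_{>N}y$. Using \eqref{split}, \eqref{time} and Bernstein's inequality, we get
\[
\|P_Nf\|_p\ls\sum_M\min(M,N)M^{1/2}\|P_My\|_2+N^{1-\a}H .
\]
Here $\|y\|_{H^\sigma}\ls H$ and $1/2<\sigma<1/2+\a$. By Schur's test, $\sum_NN^{2\sigma-3}\|P_Nf(t)\|_p^2\ls H^2$ for each $t$. Consequently
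\begin{equation}\label{fX}
\begin{gathered}
\|P_Mf\|_{L^\infty_TL^2_x}\ls M^{3/2-\sigma}H,\\
\|P_Mf\|_{X_M}\ls M^{3/2-\sigma}H+M^{2-\sigma}\gamma_M,\qquad\sum_M\gamma_M^2\ls TH^2 .
\end{gathered}
\end{equation}

Let $a_N=\|P_Ny\|_{X_N}$ and $h=N^{-2}$. If $2h\ge T$, Duhamel's formula gives
\begin{equation}\label{lowN}
a_N\ls\|P_Ny(0)\|_2+TN^{3/2-\sigma}H .
\end{equation}
Suppose that $2h<T$. On $[0,T-2h]$ consider
\[
z(t)=g\big(u(t+2h)-2u(t+h)+u(t)\big)=\int_0^h\big(y(t+h+\tau)-y(t+\tau)\big)\,d\tau .
\]
Clearly $\|P_Mz\|_{X_M}\le2ha_M$. For $M\le N$ we insert Duhamel's formula for $y$, started at time $t$. On frequencies $|\xi|\le2N$ and for $\tau\le2h$, $S(\tau)$ is a convolution with a kernel bounded in $L^1$. Thus
\begin{equation}\label{symbol}
P_Mz=h\,m(-i\p_x/N)P_My+r_M,\qquad\|r_M\|_{X_M}\le Ch^2\|P_Mf\|_{X_M},
\end{equation}
where $m(\xi)=i\xi^{-2}(e^{-i\xi^2}-1)^2$. This symbol is smooth, is $O(\xi^2)$ at $0$, and does not vanish for $1/2\le|\xi|\le2$. So \eqref{symbol} bounds $P_Mz$ in terms of $P_My$, with the factor $h(M/N)^2$. It also bounds $P_Ny$ in terms of $P_Nz$ on $[0,T-2h]$, with the factor $h^{-1}$. On $[T-2h,T]$ we estimate $P_Ny$ by Duhamel's formula.

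Now apply \eqref{freq} to $u(\cdot+2h)$ and $\tilde u(t)=2u(t+h)-u(t)$. The error term is $\E(t+h)$, with $\E$ as in Lemma \ref{error}. We obtain, with $C$ independent of $B$ and $\eta$,
\[
\begin{split}
a_N\le C\|P_Ny(0)\|_2&+C\eta\sum_M\min(1,M/N)^2a_M\\
&+Ch\sum_{M\le N}\|P_Mf\|_{X_M}+Ch^{-1}\|P_N\D(g\E(\cdot+h))\|_{X_N}.
\end{split}
\]
Multiply by $N^\sigma$. By \eqref{fX}, Lemma \ref{error} and Lemma \ref{lin}(b), the second line becomes
\[
O\Big(N^{-1/2}H+\sum_{M\le N}(M/N)^{2-\sigma}\gamma_M+T^{1/2}N^{-\delta_0}H\Big).
\]
The $\ell^2$ norm of this over $N>(2/T)^{1/2}$ is $O(T^{1/4}H)$. The same is true of the last term of \eqref{lowN}, multiplied by $N^\sigma$, over the other $N$. As $0<\sigma<2$, Schur's test lets us absorb the term with $\eta$, once $\eta=\eta(\sigma)$ is small. Hence
\[
\|u_t\|_{L^\infty_TH^\sigma}\ls\|u_t(0)\|_{H^\sigma}+T^{1/4}H .
\]
By the equation, $\|u\|_{L^\infty_TH^{s_1}}\ls\|u(0)\|_{H^{s_1}}+T^{1/4}H+H^\vartheta$.

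It remains to estimate $v=\jx^{s_1}u$. We have $v_t-iv_{xx}=\mu\jx^{s_1}F(u)+O_{L^2}(H)$, and
\[
\|\jx^{s_1}F(u)\|_{2/(1+\a)}\le\|\jx^{1/\a}u\|_2^\a\|\jx^{s_1-1}u_x\|_2\ls H .
\]
Strichartz's estimate gives $\|v\|_{L^\infty_TL^2_x}\ls\|v(0)\|_2+T^{3/4}H$. Altogether
\[
H\ls1+\|u(0)\|_{Z^{s_1}}+T^{1/4}H+H^\vartheta,
\]
and the proposition follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{end}
Uniqueness and \eqref{lip} are contained in Proposition \ref{diff}. For existence and continuity we use frequency envelopes, as in \cite{IT}.

Choose $s_0<s<s_1$ satisfying \eqref{exps}, and put $\delta=s_1-s$. For $j\ge0$ let $\Pi_j$ be the spectral projection of $x^2-\p_x^2$ onto $[0,4^j]$, and let $\Pi_{-1}=0$. Define
\[
c_j=2^{-\delta j}+\sum_k2^{-\delta|j-k|}\|(\Pi_k-\Pi_{k-1})u_0\|_{Z^s},
\]
so that $\|c_j\|_{\ell^2}\ls1+B$. Fix $\varepsilon>0$. Let $u^j$ be the solution from Lemma \ref{smooth} with datum $\Pi_ju_0$, and let $u^{-1}=0$.

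Suppose that $u^0,\dots,u^l$ exist on $[0,T]$ and are bounded there by $B'$ in $Z^{s_0}$. For $j\le l$, Propositions \ref{diff} and \ref{tame} give
\begin{equation}\label{env}
\|u^j\|_{L^\infty_TZ^{s_1}}\le C(B')2^{\delta j}c_j,\qquad\|u^j-u^{j-1}\|_{L^\infty_TL^2_x}\le C(B')2^{-sj}c_j .
\end{equation}
Hence $\|(\Pi_k-\Pi_{k-1})(u^j-u^{j-1})\|_{Z^s}\ls\min(2^{s(k-j)},2^{\delta(j-k)})c_j$, and so
\begin{equation}\label{tail}
\|u^{j'}-u^j\|^2_{L^\infty_TZ^s}\le C(B')\sum_{k>j}c_k^2,\qquad-1\le j<j'\le l .
\end{equation}
In particular the $u^j$ are bounded in $Z^s$, and the $\p_tu^j$ in $H^{-1}$. By interpolation, $\|u^j(t)-u^j(0)\|_{Z^{s_0}}\le C(B,B')t^\theta$ for some $\theta>0$. Take $B'=1+\sup_j\|\Pi_ju_0\|_{Z^{s_0}}\ls1+B$. The first bound in \eqref{env} excludes blow-up in $H^2$. A continuity argument therefore shows that \eqref{env} and \eqref{tail} hold up to a time $T(B)$ independent of $l$ and $\varepsilon$.

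Let $\varepsilon\to0$. Along a subsequence, each $u^j$ converges locally uniformly, together with its $x$-derivative, to a solution of \eqref{ivp} with datum $\Pi_ju_0$. The limits, still denoted by $u^j$, satisfy \eqref{env} and \eqref{tail}. They lie in $C([0,T]:Z^s)$ by interpolation. By \eqref{tail} they converge in that space to a solution with datum $u_0$.

Finally let $u_{0,n}\to u_0$ in $Z^s$. The tails in \eqref{tail} then tend to $0$ as $j\to\infty$, uniformly in $n$. For fixed $j$, $u_n^j\to u^j$ in $C([0,T]:Z^s)$, by \eqref{lip}, \eqref{env} and interpolation. Thus $u_n\to u$ in $C([0,T]:Z^s)$.\qed

\section{Proof of Theorem \ref{sharp}}

Here $\varepsilon=0$, so that $G(z)=|z|^\a$.

\begin{proof}[Proof of {\rm(a)}]
Suppose that $u\in C([0,T]:H^s)$ is a solution; we may take $s=5/2+\a$. Let $\theta=(1+\a)/2$. By Lemma \ref{Freg}, $u_t\in L^\infty_TH^\theta$. Hence $\|u(t)-u_0\|_\infty\ls t$ and, by interpolation, $\|u(t)-u_0\|_{H^1}\ls t^\theta$. Moreover,
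\[
|G(u)-G(u_0)|\ls|u-u_0|^\theta|u_0|^{\a-\theta},\qquad|u_0|^{\a-\theta}u_0'\in L^2 .
\]
It follows that $\|F(u(t))-F(u_0)\|_2\ls t^\theta$.

The function $F(u_0)$ is $|x|^\a$ times a Schwartz function that does not vanish at $0$. So its Fourier transform has size $|\xi|^{-1-\a}$ at infinity. At time $t=N^{-2}$, Duhamel's formula gives
\[
\|P_Nu(t)\|_2\ge\Big\|\int_0^tS(\tau)P_NF(u_0)\,d\tau\Big\|_2-CN^{-3-\a}\gtrsim N^{-5/2-\a}
\]
for large $N$. This contradicts the compactness of $u([0,T])$ in $H^s$.
\end{proof}

\begin{proof}[Proof of {\rm(b)} and {\rm(c)}]
Fix an integer $m$ with $m\a\ge2$ and $m-1>\max(1/\a,\ell)$. Let $\varphi$ be smooth, with $0<\varphi\le1$, $\varphi=1$ on $[-1,1]$ and $\varphi=|x|^{-m}$ for $|x|\ge2$. For $n\in\R$ with $|n|$ large, and $0<\eta'\le1$, put
\[
A=\eta'|n|^{-s},\qquad\lambda=|n|A^\a,\qquad u=Ae^{i(nx-n^2t)}\zeta(x-2nt,\lambda t).
\]
Since $\a s<1$, $\lambda\to\infty$ as $|n|\to\infty$. The equation becomes
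\begin{equation}\label{zeta}
\zeta_\tau=i\lambda^{-1}\zeta_{xx}+\nu|\zeta|^\a\zeta+\mu|n|^{-1}|\zeta|^\a\zeta_x,\qquad\nu=i\mu\operatorname{sgn}n .
\end{equation}
We choose the sign of $n$ so that $\re\nu=|\im\mu|$. Let $\zeta^0$ solve $\zeta^0_\tau=\nu|\zeta^0|^\a\zeta^0$ with $\zeta^0(0)=\varphi$. It exists for $\tau<\tau_*=1/(\a\re\nu)\le\infty$. Fix $\tau_1<\tau_*$. On $[0,\tau_1]$ we have $|\zeta^0|\simeq\jx^{-m}$ and $|\p_x^j\zeta^0|\ls\jx^{-m-j}$.

Let $k=m+1$. We claim that, for large $|n|$, \eqref{zeta} has a solution $\zeta=\zeta^0+w$ on $[0,\tau_1]$ with $w(0)=0$ and $\|w\|_{Z^k}\ls\lambda^{-1}$. The equation for $w$ is
\[
\begin{gathered}
w_\tau=i\lambda^{-1}w_{xx}+\mu|n|^{-1}|\zeta|^\a w_x+f,\\
f=\nu(|\zeta|^\a\zeta-|\zeta^0|^\a\zeta^0)+\mu|n|^{-1}|\zeta|^\a\zeta^0_x+i\lambda^{-1}\zeta^0_{xx}.
\end{gathered}
\]
Partition $\R$ into intervals $I$ with centers $x_I$ and $|I|\simeq\langle x_I\rangle^{-1}$. Let $|w|_I$ be the $H^k(I)$ norm of $w$ after $I$ is rescaled to unit length. These are algebra norms, and
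\[
\|w\|_{Z^k}^2\simeq\sum_I\langle x_I\rangle^{2k-1}|w|_I^2 .
\]
In particular $\langle x_I\rangle^m|w|_I\ls\|w\|_{Z^k}$. Suppose that $\|w\|_{Z^k}\le c$ with $c$ small. Then $\langle x_I\rangle^m\zeta$ is bounded in $|\cdot|_I$ and bounded away from zero, so the nonlinearities are smooth functions of it. Hence $\big||\zeta|^\a\big|_I\ls\langle x_I\rangle^{-2}$, and Leibniz' rule gives
\[
\begin{gathered}
\|f\|_{Z^k}\ls\|w\|_{Z^k}+\lambda^{-1},\\
\|\jx|\zeta|^\a w_x\|_{Z^{k-1}}+\|\p_x^k(|\zeta|^\a w_x)-|\zeta|^\a\p_x^{k+1}w\|_2\ls\|w\|_{Z^k}.
\end{gathered}
\]
Likewise $f$ and $\jx|\zeta|^\a w_x$ are Lipschitz functions of $w$, with values in $Z^k$ and $Z^{k-1}$.

Add $\varepsilon'w_{xx}$ to the equation and solve locally in $Z^k$ by contraction. Apply \eqref{energy} to $\p_x^kw$ with $\psi=A^\a\im\mu\int_{-\infty}^x|\zeta|^\a$. The functions $\psi,\psi_x,\psi_{xx}$ are bounded, and
\[
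|\psi_\tau|\ls\int\jx^{m-2}|\zeta_\tau|\ls\|\jx^{m-1}\zeta_\tau\|_2\ls1 .
\]
The lower derivatives are estimated by direct integration by parts. Thus
\[
Q=\int e^\psi|\p_x^kw|^2+\sum_{j<k}\|\jx^{k-j}\p_x^jw\|_2^2\simeq\|w\|_{Z^k}^2
\]
satisfies $Q'\ls Q+\lambda^{-2}$, uniformly in $\varepsilon'$ and $n$. For large $\lambda$, Gronwall's inequality keeps $\|w\|_{Z^k}\ls\lambda^{-1}<c$ on $[0,\tau_1]$. Letting $\varepsilon'\to0$ proves the claim.

So $u\in C([0,t_0]:Z^{m-1})$, with $t_0=\tau_1/\lambda\to0$. The data have size $O(\eta')$ in $H^s\cap L^2(\jx^{2\ell}dx)$, and we fix $\eta'$ small. As $|n|\to\infty$, $\|u(t_0)\|_{H^s}\to\eta'\|\zeta^0(\tau_1)\|_2$. If $\im\mu\ne0$, this limit tends to infinity as $\tau_1\uparrow\tau_*$, because $\varphi=1$ on an interval. This proves (b).

If $\mu$ is real, then $\zeta^0=\varphi e^{\nu\tau\varphi^\a}$ with $\nu=\pm i$. Take the second solution $v=e^{-iny}u(\cdot+y)$. As $|n|\to\infty$ and then $y\to0$,
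\[
\frac{\|u(t_0)-v(t_0)\|_2}{\|u(0)-v(0)\|_2}\longrightarrow\frac{\|\p_x\zeta^0(\tau_1)\|_2}{\|\varphi'\|_2}.
\]
The right side is unbounded in $\tau_1$, which proves (c).
\end{proof}

\section{Proof of Theorem \ref{real}}

It suffices to prove \eqref{lip} for solutions of \eqref{eq} of norm at most $B$ in $L^\infty_TH^s$, for each $s\in(1/\a+1/2,2)$. Indeed, for a smooth solution we may then apply \eqref{lip} to $u$ and $u(\cdot+h)$, and let $h\to0$. This gives $\|u_t(t)\|_2\le C(B)\|u_t(0)\|_2$, and hence $\|u(t)\|_{H^2}\le C(B)(1+\|u(0)\|_{H^2})$. The argument of Section \ref{end} now applies with $s_1=2$ and with Fourier projections in place of the $\Pi_j$.

Let $u,v$ be two such solutions. Note that $u_x$ and $v_x$ are bounded. Put $z=u-v$, $b=\mu G(u)$ and $W=V[u]+V[v]$. Then
\[
z_t=iz_{xx}+bz_x+f,\qquad|f|\ls W|z|,\qquad|b_x|\ls W .
\]
Let
\[
Y=\|z\|^2_{L^\infty_TL^2_x},\qquad\Theta=\sup_y\int_0^T\!\!\int W(x+y,t)|z(x,t)|^2dxdt .
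\]
By \eqref{cell}, $W$ has uniformly bounded integrals over unit cells, so $\Theta<\infty$. Since $b$ is real, $Y\le\|z(0)\|_2^2+C\Theta$. We claim that
\begin{equation}\label{bil}
\sup_y\int_0^T\!\!\int\big(|u_x|^2+|v_x|^2\big)(x+y,t)\,|P_Nz(x,t)|^2dxdt\ls N^{3-2s}(Y+\Theta).
\end{equation}

We use an interaction Morawetz identity, in the spirit of \cite{PV}. We treat $u_x$, as $v_x$ is handled in the same way. We may assume that $N$ is large in terms of $B$. By Bernstein's inequality we may replace $u_x(\cdot+y)$ by $U=P_{\le N/16}u_x(\cdot+y)$. Let $P$ be the part of $P_N$ with positive frequencies; the negative part is symmetric. Put $\zeta=Pz$ and $a=\int_{-\infty}^x|U|^2$, which is bounded. Then
\[
\begin{split}
\frac d{dt}\int a|\zeta|^2={}&2\int|U|^2\im(\bar\zeta\zeta_x)+\int(a_t-(ab)_x)|\zeta|^2\\
&+2\re\int a\bar\zeta\,([P,b]z_x+Pf).
\end{split}
\]
The frequencies of $U\zeta$ exceed $N/4$. So the first term on the right is at least
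\[
\frac N2\|U\zeta\|_2^2-2\int|U||U_x||\zeta|^2 .
\]
The equation for $U$ and an integration by parts give $|a_t|\ls|U||U_x|+N^{2-s}$. Since $\|U_x\|_\infty\ls N^{5/2-s}$, we have
\[
\int|U||U_x||\zeta|^2\ls N^{1/2}\|U\zeta\|_2\cdot N^{2-s}Y^{1/2}.
\]
The term with $a_xb$ is $O(\|U\zeta\|_2^2)$. If $k$ is the kernel of $P$, then
\[
[P,b]z_x(x)=\int\big[k'(y')(b(x-y')-b(x))-k(y')b_x(x-y')\big]z(x-y')\,dy',
\]
and $\|k\|_1+\|y'k'\|_1\ls1$. Thus the terms containing $ab_x$, $[P,b]$ or $f$ are bounded by averages of integrals of $W|z||z|$ in which the three factors are translated. By the Cauchy--Schwarz inequality, their time integrals are $O(\Theta)$. Integrating in time and absorbing, we get $N\|U\zeta\|^2_{L^2_{x,t}}\ls N^{4-2s}Y+\Theta$. This proves \eqref{bil}.

Now apply \eqref{cell} to translates of $u$ and $v$, and let $\kappa=\a s-1-\a/2>0$. By H\"older's and Bernstein's inequalities, the terms $e_K$ contribute $O(TN^{-\kappa}Y)$ to $\int_0^T\!\int W(\cdot+y)|P_Nz|^2$. The function $o_N^2$ is dominated by an average of translates of $|u_x|^2$, and $((P_Nz)^*)^2$ by an average of translates of $|P_Nz|^2$. So, by H\"older's inequality and \eqref{bil}, the terms $o_N$ contribute at most a constant times
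\[
N^{1-\a}\big(N^{3-2s}(Y+\Theta)\big)^{\a/2}(TY)^{1-\a/2}\le T^{1/2}N^{-\kappa}(Y+\Theta).
\]
Summing the square roots over $N$ gives $\Theta\ls T^{1/2}(Y+\Theta)$. For small $T=T(B)$ it follows that $Y\le2\|z(0)\|_2^2$. Iterating in time proves \eqref{lip}.\qed

\end{document}
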